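# Ensemble compatibility of quantum duality maps in the presence of punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishibashi–Karuo proved that the ensemble map intertwines the two quantum duality maps of a marked surface without punctures. We remove the hypothesis on punctures. For every marked surface, we quantize the function ring of the cluster $K_2$-variety as a bimodule over the quantum cluster Poisson algebra, construct the duality map $\mathbb I_{\mathcal X}$ by skein theory, and prove the compatibility. The values of $\mathbb I_{\mathcal X}$ form a basis. We also prove that the bimodule cannot be replaced by an algebra for any punctured surface other than the thrice-punctured sphere.

## 1. Introduction

### 1.1. Background: quantum duality maps and punctures

A marked surface $\Sigma$ determines two cluster varieties and an ensemble map $p_\Sigma:\mathcal A_\Sigma\to\mathcal X_\Sigma$. Fock–Goncharov [FG09] conjectured that the integral tropical points of each variety parametrize a basis of functions on the other, compatibly with $p_\Sigma$.

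Allegretti–Kim [AK17] built a quantum duality map $\mathbb I_{\mathcal A}$ from the quantum trace of Bonahon–Wong [BW11], and Ishibashi–Karuo [IK] extended it to all marked surfaces. If $\Sigma$ has no punctures, the bracelets [Thu14] in Muller's skein algebra [Mul16] give a map $\mathbb I_{\mathcal X}$ on the other side. The main theorem of [IK] states that in this case
$$p_\Sigma^*\circ\mathbb I_{\mathcal A}=\mathbb I_{\mathcal X}\circ\check p_\Sigma^{\mathsf T}.$$
Its classical version is due to Ishibashi [Ish].

When there are punctures, the exchange matrix does not have full rank, so there is no quantum cluster algebra [BZ05] to receive $\mathbb I_{\mathcal X}$. The closest earlier work is that of Mandel–Qin [MQ]. They pass to an auxiliary seed of full rank, and they identify its tagged bracelets, as well as the values of $\mathbb I_{\mathcal A}$, with quantum theta functions. They leave open a direct quantization of the skein algebra. The Roger–Yang algebra [RY14, BKL] deforms a different ring, in which the horocycle lengths are inverted; see [Li] and, for generalized cluster structures, [HW].

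Below, $\mathcal O(\mathcal A_\Sigma)$ denotes the ring of functions that are Laurent in every tagged triangulation. It is the upper cluster algebra of [FST08], except that for once-punctured closed surfaces we use both components of the flip graph.

### 1.2. Quantum duality maps for arbitrary marked surfaces

We open each puncture $m$ into a boundary circle and set the new boundary arc to zero in Muller's algebra. Rotating the ends of a diagram around this circle then becomes multiplication by a non-central element $z_m$. We obtain an algebra $\mathscr S_\Sigma$, which embeds in a quantum torus $\widehat{\mathcal A}_\triangle$ for each triangulation $\triangle$.

The group $W=(\mathbb Z/2)^{\mathbb M_\circ}$, where $\mathbb M_\circ$ is the set of punctures, acts on the skew field of fractions by changing tags. Put
$$\widehat{\mathcal O}_q(\mathcal A_\Sigma)=\bigcap_{w\in W}\bigcap_\triangle w(\widehat{\mathcal A}_\triangle).$$
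Setting the rotations equal to the identity gives a quotient $\mathcal O_q(\mathcal A_\Sigma)$. Without punctures, both objects are the quantum upper cluster algebra used in [IK]. Let $\mathbb Z_q=\mathbb Z[q^{\pm1/2}]$ and $v=q^{-2}$.

**Theorem 1** (Ensemble compatibility: Theorem 6.3). *For every marked surface $\Sigma$, the ensemble map lifts to an algebra embedding $\widehat p_\Sigma^{\,*}:\mathcal O_v(\mathcal X_\Sigma)\to\widehat{\mathcal O}_q(\mathcal A_\Sigma)$. It makes $\mathcal O_q(\mathcal A_\Sigma)$ an $\mathcal O_v(\mathcal X_\Sigma)$-bimodule, and the induced bimodule map $p_\Sigma^*$ fits into a commutative diagram*
$$\begin{array}{ccc}\mathcal A_\Sigma(\mathbb Z^{\mathsf T})&\xrightarrow{\ \mathbb I_{\mathcal A}\ }&\mathcal O_v(\mathcal X_\Sigma)\\ {\scriptstyle\check p^{\mathsf T}_\Sigma}\big\downarrow&&\big\downarrow{\scriptstyle p^*_\Sigma}\\ \mathcal X_\Sigma(\mathbb Z^{\mathsf T})&\xrightarrow{\ \mathbb I_{\mathcal X}\ }&\mathcal O_q(\mathcal A_\Sigma).\end{array}$$

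The next theorem shows that the lower row is a quantum duality map for $\mathcal A_\Sigma$ itself.

**Theorem 2** (Theorem 5.3, Proposition 5.6, Corollary 6.4). *Suppose that $\Sigma$ has a puncture.*

1. *We have $\widehat{\mathcal O}_q(\mathcal A_\Sigma)=\sum_{w\in W}w(\mathscr S_\Sigma)$.*
2. *The map $\mathbb I_{\mathcal X}$ parametrizes a $\mathbb Z_q$-basis of $\mathcal O_q(\mathcal A_\Sigma)$. Each $\mathbb I_{\mathcal A}(L)$ acts on this basis, from either side, with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}]$.*
3. *The bimodule $\mathcal O_q(\mathcal A_\Sigma)$ consists exactly of the elements of one chart that are Laurent in all tagged charts. At $q^{1/2}=1$ it becomes $\mathcal O(\mathcal A_\Sigma)$, with its basis of tagged bracelets.*

The classical limit of the basis statement was known for bordered surfaces [MQ] and for closed surfaces with at least two punctures [Li].

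### 1.3. Non-existence of a quantization as an algebra

One would like $\mathcal O_q(\mathcal A_\Sigma)$ to be an algebra, as it is in [IK]. The rank condition rules out only brackets that are log-canonical in the cluster charts. We rule out all brackets.

**Theorem 3** (Section 7). *Suppose that $\Sigma$ has a puncture and is not the thrice-punctured sphere. Then no Poisson bracket on $\mathcal O(\mathcal A_\Sigma)\otimes\mathbb C$ makes $p_\Sigma^*$ a Poisson map. Hence there is no flat algebra deformation $B$ of $\mathcal O(\mathcal A_\Sigma)$ with a homomorphism $\mathcal O_v(\mathcal X_\Sigma)\to B$ deforming $p_\Sigma^*$.*

Several ingredients come from earlier work. Opened surfaces appear in [FT18], and the rotation parameter in the affine Temperley–Lieb modules of [GL98]. Non-central monodromy eigenvalues occur in [JLSS], and Weyl group actions at punctures in [GS19]. The two-sided action on a $K_2$-torus is modelled on [FG08]. Dehn–Thurston degenerations of skein algebras are developed in [PS19, DS, BKL, FKL]. Lemma 4.3 adapts Muller's covering argument [Mul16].

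## 2. Marked surfaces and associated quantum tori

### 2.1. Arcs, triangulations and laminations

We follow the notation of [IK]. The surface $\Sigma$ is compact, connected and oriented, with punctures $\mathbb M_\circ$ and with special points on every boundary component. As in [IK], it is assumed to have a *regular* triangulation, that is, an ideal triangulation without self-folded triangles. The word *triangulation* alone allows self-folded triangles.

An *arc* is a non-contractible simple ideal arc. A *bridge* is an interior arc with distinct endpoints, and a *noose* is an arc cutting out a once-punctured monogon. An *arc system* is a set of disjoint, non-isotopic interior arcs. A *multicurve* is a disjoint union of arcs and of non-contractible, non-peripheral simple loops. The peripheral loop at $m$ is denoted by $\gamma_m$.

We use the following models of tropical points [FG07, Ish].

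- An integral $\mathcal A$-lamination is written $L=L_0+\sum_m k_m\gamma_m$, where $k_m\in\mathbb Z$ and $L_0$ has no peripheral loops. The set $\mathcal A_\Sigma(\mathbb Z^{\mathsf T})$ consists of the *congruent* ones, whose weighted intersection number with every edge is even.
- A point of $\mathcal X_\Sigma(\mathbb Z^{\mathsf T})$ is an integral $\mathcal P$-lamination. Shift its boundary endpoints to special points as in [IK, §5.1], and read its pinnings as multiplicities of boundary arcs. It becomes a pair $(\Gamma,\sigma)$. Here $\Gamma$ is a multicurve whose boundary arcs have arbitrary integer multiplicities, and $\sigma$ is the subset of the punctures met by $\Gamma$ at which it is notched.

We have $\check p_\Sigma^{\mathsf T}(L)=(\Gamma_L,\emptyset)$, where $\Gamma_L$ is the shift of $L_0$. Every $\Gamma$ that avoids the punctures comes from exactly one $L_0$. The *bracelet* $\langle\Gamma\rangle$ is obtained by replacing $k$ parallel copies of a loop $\gamma$ by the Chebyshev polynomial $T_k(\gamma)$.

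### 2.2. The Poisson side

All algebras are taken over $\mathbb Z_q$, and $[\,\cdot\,]$ denotes Weyl normalization. Let $\triangle$ be regular, with exchange matrix $\varepsilon$. The balanced torus $\mathcal Z_\triangle$ has a basis $\mathbf Z(\lambda)$, where $\lambda\in\mathbb Z^{e(\triangle)}$ has even sum on each triangle, and
$$\mathbf Z(\lambda)\mathbf Z(\mu)=q^{-\varepsilon(\lambda,\mu)/2}\mathbf Z(\lambda+\mu).$$
The elements $X_\alpha=\mathbf Z(-2\mathsf e_\alpha)$ generate a subtorus $\mathcal X^v_\triangle$. Mutation at $\kappa$ replaces this subtorus by its conjugate under the quantum dilogarithm $\Psi_v(X_\kappa)$. The algebra $\mathcal O_v(\mathcal X_\Sigma)$ is the intersection of all tori in the mutation class.

The quantum trace $\mathrm{Tr}_\triangle$ cuts a stated tangle along the edges and sums over states. A horizontal corner arc with states $s,s'$ on sides $\alpha,\beta$ contributes $[Z_\alpha^{-s}Z_\beta^{-s'}]$, except that one of the two mixed pairs of states contributes zero.

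Let $\lambda_m$ count the ends of each edge at $m$. Then $\mathbf Z(\lambda_m)$ is central and $\mathrm{Tr}_\triangle(\gamma_m)=\mathbf Z(\lambda_m)+\mathbf Z(-\lambda_m)$. With the skein lift $S_{\mathcal A}$ of [IK, §5.1], put
$$\mathbb I_{\mathcal A}(L)=\mathbf Z\Big(\sum_m k_m\lambda_m\Big)\,\mathrm{Tr}_\triangle\big(S_{\mathcal A}(L_0)\big)$$
for every integral $\mathcal A$-lamination $L$. The exponents of its terms agree modulo $2$ with the intersection numbers of $L$. These elements are preserved by the coordinate changes between the skew fields $\operatorname{Frac}\mathcal Z_\triangle$, which extend the mutations [BW11, AK17, IK].

### 2.3. The unpunctured case

Suppose here that $\mathbb M_\circ=\emptyset$. We need three facts about Muller's algebra $\mathscr S^q_\Sigma(\mathbb M)$; see [Mul16] and [IK, §§3–4].

**(U1)** The multicurves, taken with simultaneous ends, form a basis. For diagrams $x,y$, the product $xy$ is $q^{\pi/2}$ times the diagram of $x$ laid over $y$. Here $\pi$ counts the pairs of ends at a common point, with sign $+$ if the end of $x$ is clockwise from that of $y$ and $-$ otherwise.

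**(U2)** For an arc system $C$ and a diagram $x$, there is a monomial $a$ in $C$ such that $ax$ and $xa$ are combinations of multicurves disjoint from $C$. Inverting the edges $A_\alpha$ of $\triangle$ gives an embedding $\mathrm{Cut}_\triangle$ into a quantum torus $\mathcal A^q_\triangle$, with basis $\mathbf A(\mu)$.

**(U3)** Let $p^*_\triangle\mathsf e_\alpha$ be $\sum_\beta\varepsilon_{\alpha\beta}\mathsf f_\beta$, minus $\mathsf f_\alpha$ if $\alpha$ is a boundary arc. Then $\mathbf Z(\lambda)\mapsto\mathbf A(-p^*_\triangle\lambda/2)$ is an algebra embedding, also written $p^*_\triangle$. For interior $\kappa$, the element $y_\kappa=p^*_\triangle X_\kappa$ satisfies
$$y_\kappa A_\alpha=q^{4\delta_{\kappa\alpha}}A_\alpha y_\kappa.\tag{2.1}$$
If $\alpha,\beta,\gamma,\delta$ are the consecutive sides around $\kappa$, its flip is
$$A_{\kappa'}=[A_\kappa^{-1}A_\alpha A_\gamma]+[A_\kappa^{-1}A_\beta A_\delta].\tag{2.2}$$
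The ratio of the two terms is $y_\kappa^{\pm1}$, up to a power of $q^{1/2}$. Conjugation by $\Psi_v(y_\kappa)$ sends one of them to $A_{\kappa'}$ and fixes the edges other than $\kappa$.

**Theorem 2.1** (Ishibashi–Karuo). *If $\Sigma$ is unpunctured, then $p_\triangle^*\mathbb I_{\mathcal A}(L)=\mathrm{Cut}_\triangle\langle\Gamma_L\rangle$ for every integral $\mathcal A$-lamination $L$.*

This is stated in [IK] for congruent $L$, and the general case follows from the two halves of their proof. Let $\Phi$ be the Lê–Yu isomorphism [LY22]. They show that $\Phi S_{\mathcal A}(L)=\langle\Gamma_L\rangle$ for all $L$, and that $p^*\mathrm{Tr}=\mathrm{Cut}\,\Phi$ on the congruent subalgebra, which contains $S_{\mathcal A}(L)^2$. So the two sides $F,G$ have equal squares.

Choose $G'=\pm G$ with the same leading term as $F$. Taking leading terms in $F(F-G')+(F-G')G'=0$ gives $F=G'$. The sign is $+$, since both $F$ and $G$ are positive at $q^{1/2}=A_\alpha=1$.

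## 3. Skein algebras of punctured surfaces

From now on, $\Sigma$ has at least one puncture.

### 3.1. Rotations and the algebra $\mathscr S_\Sigma$

Let $\widehat\Sigma$ be obtained by opening each puncture $m$ into a boundary circle with one special point, again called $m$. The new boundary arc $c_m$ is central by (U1). Let $\mathscr S'$ be Muller's algebra of $\widehat\Sigma$, with the boundary arcs of $\Sigma$ inverted and all $c_m$ set to zero. It is graded by the numbers $n=(n_m)$ of ends at the punctures.

Spread the ends at $m$ along the circle. The relations there say that a boundary-parallel arc joining two cyclically adjacent ends is zero, and this condition is cyclically symmetric. So in degrees with $n_m>0$ there is an invertible *rotation* $\rho_m$. It carries the most counterclockwise end around the circle to the most clockwise position.

The lifts to $\widehat\Sigma$ of a multicurve on $\Sigma$ form one orbit under the rotations at the punctures it meets. This orbit is free: a suitable power of a rotation is a boundary Dehn twist, and a non-trivial product of such twists at the ends of an arc changes its homotopy class.

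**Lemma 3.1.** *Let $x,y$ be homogeneous, with $k=n_m(x)>0$ and $l=n_m(y)$, and write $\rho=\rho_m$. Then*
$$\rho(x)y=q^l\rho(xy),\qquad y\rho(x)=q^{-l}\rho(yx),$$
$$\gamma_mx=q^k\rho(x)+q^{-k}\rho^{-1}(x),\qquad x\gamma_m=q^{-k}\rho(x)+q^k\rho^{-1}(x).$$

*Proof.* Draw the product with the ends of $x$ counterclockwise from those of $y$. The rotation moves one end of $x$ past the $l$ ends of $y$, so (U1) gives the first line.

Next, resolve the $k$ crossings of $\gamma_m$ with $x$. Every mixed resolution joins two adjacent ends and vanishes. Thus $\gamma_mx=q^{sk}\rho(x)+q^{-sk}\rho^{-1}(x)$ for a universal sign $s$, and $x\gamma_m$ has the opposite powers of $q$. Comparing $\gamma_m(xx)$ with $(\gamma_mx)x$ for an arc $x$ gives $s=1$. ∎

**Definition 3.2.** The algebra $\mathscr S=\mathscr S_\Sigma$ is generated by $\mathscr S'$ and commuting invertible elements $z_m$, subject to the following relations for homogeneous $x\in\mathscr S'$:
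$$z_mx=q^{2n_m(x)}xz_m,\qquad z_m+z_m^{-1}=\gamma_m,\qquad [z_mx]=\rho_m(x)\ \text{ if }n_m(x)>0.$$
Here $[z_mx]=q^{-n_m(x)}z_mx$.

Put $\mathcal R=\mathbb Z_q[z_m^{\pm1}:m\in\mathbb M_\circ]$.

**Proposition 3.3.** *Choosing one lift of each multicurve on $\Sigma$, with integer multiplicities on boundary arcs, gives a left and right $\mathcal R$-basis of $\mathscr S$.*

*Proof.* Impose only the first relation, which gives a skew Laurent ring over $\mathscr S'$. Consider the $\mathcal R$-span of the elements $[z_mx]-\rho_m(x)$ with $n_m(x)>0$ and $(z_m+z_m^{-1}-\gamma_m)x$ with $n_m(x)=0$. By Lemma 3.1 this span is a two-sided ideal, so the quotient is $\mathscr S$. Now use (U1) and the freeness of the rotation orbits. ∎

We write $\doteq$ for equality up to a monomial in $q^{1/2}$ and the $z$-variables. Up to $\doteq$, a multicurve on $\Sigma$ is an element of $\mathscr S$, and disjoint multicurves commute.

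Let $\mathfrak a=(q^{1/2}-1,\ z_m-1:m\in\mathbb M_\circ)\subset\mathcal R$. Call $K=\mathcal R/\mathfrak p$ *admissible* if $\mathfrak p$ is a prime ideal contained in $\mathfrak a$. Then $\mathscr S_K=\mathscr S\otimes_{\mathcal R}K$ is a graded left $\mathscr S$-module. By considering minors, we have:

**(I)** A map of free $\mathcal R$-modules that is injective modulo $\mathfrak a$ is injective over every admissible $K$.

### 3.2. Dehn–Thurston degeneration

First consider the sphere $P$ with punctures $\{i,j,k\}=\{1,2,3\}$. Its arcs are the bridges $a_{jk}$ and the nooses $\ell_i$ based at $i$. For each $d\in\mathbb Z^3_{\ge0}$ with even sum, there is exactly one multicurve $e_d$ of degree $d$. It contains
$$\delta_i(d)=\max\{0,(d_i-d_j-d_k)/2\}$$
copies of $\ell_i$. These functions are linear on each cone $D_i=\{d_i\ge d_j+d_k\}$, and on the cone $D_0$ where all triangle inequalities hold. A *binomial of type $i$* is an element $1+q^sz_jz_kz_i^{-1}$ with $s\in\frac12\mathbb Z$.

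**Lemma 3.4.** *We have $e_de_{d'}=e_{d+d'}\,c_P(d,d')$, where $c_P(d,d')$ is a monomial times a product of binomials. The number of binomials of type $i$ is $\delta_i(d)+\delta_i(d')-\delta_i(d+d')$.*

*Proof.* By (2.2), we have $a_{jk}\ell_i\doteq a_{ij}a_{ik}(1+u)$ for a monomial $u\in\mathcal R$. By (2.1), $u$ commutes with $a_{ij}$ and $a_{ik}$, while $ua_{jk}=q^{\pm4}a_{jk}u$. Hence $u$ is $(z_jz_kz_i^{-1})^{\pm1}$ times a power of $q^{1/2}$. Since $a_{jk}$ crosses no other arc, the lemma follows when $e_d$ is a product of bridges.

In general, choose a product $a$ of bridges with $d+n(a)\in D_0$. Compare $a(e_de_{d'})$ with $(ae_d)e_{d'}$, and use unique factorization in $\mathcal R$, where the binomials are irreducible. ∎

Now let $\Sigma$ be closed. Fix a pants decomposition, with set $J$ of non-peripheral curves, called *cuffs*. For a multicurve $\Gamma$, let $d(\Gamma)\in\mathbb Z_{\ge0}^{\mathbb M_\circ\sqcup J}$ record its degree and its intersection numbers with the cuffs. The lexicographic order on $\mathbb Z_{\ge0}^J$ gives a well-ordered filtration of each graded piece of $\mathscr S$, compatible with products.

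In the tensor product of the algebras $\mathscr S_P$ of the pairs of pants, take the part whose degrees agree on the two sides of each cuff. Then identify the two $z$-variables of each cuff. The result is an algebra
$$\mathcal G=\bigoplus_de_d\Lambda,\qquad \Lambda=\mathcal R[z_j^{\pm1}:j\in J],\qquad e_de_{d'}=e_{d+d'}\prod_Pc_P(d,d').$$
Let $\Lambda_d\subset\Lambda$ be the subring fixed by $z_j\mapsto z_j^{-1}$ for every $j\in J$ with $d_j=0$.

**Lemma 3.5.** *Cutting along the cuffs identifies $\operatorname{gr}\mathscr S$ with the subalgebra $\bigoplus_de_d\Lambda_d$ of $\mathcal G$. An arc $\alpha$ corresponds to $e_{d(\alpha)}$ times a monomial.*

*Proof.* Put a multicurve in minimal position, and slide its intersections with each cuff near a base point. By the Dehn–Thurston theorem [PH92], the multicurves with given $d$ are parametrized by an integer twist at each circle they meet, and by a number of parallel copies of each circle they miss. A unit twist at a cuff is the rotation on either side, and a parallel copy is $z_j+z_j^{-1}$. This gives the linear identification.

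Resolve a product separately in each pair of pants. A resolution has fewer intersections with a cuff exactly when it contains an arc parallel into that cuff, and such an arc is zero in $\mathscr S_P$. The factors from (U1) on the two sides of a cuff cancel, because the clockwise orders there are opposite. ∎

If $\Sigma$ has boundary, glue a one-holed torus to each boundary component. This gives a closed surface $\Sigma^+$ in which the special points become punctures. Opening them inside the added tori gives an inclusion $\widehat\Sigma\subset\widehat{\Sigma^+}$. Before the boundary arcs are inverted, it induces a homomorphism $\mathscr S_\Sigma\to\mathscr S_{\Sigma^+}$ that sends the basis injectively into the basis.

### 3.3. Cutting maps

**Proposition 3.6.** *For every triangulation $\triangle$, the localization $\widehat{\mathcal A}_\triangle=\mathscr S[\triangle^{-1}]$ is a quantum torus on the edges of $\triangle$ and the $z_m$. For admissible $K$, the map $\mathscr S_K\to\widehat{\mathcal A}_\triangle\otimes K$ is injective, and every arc acts injectively on its target.*

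*Proof.* Binomials are non-zero in the domain $\Lambda/\mathfrak a\Lambda$. So Lemmas 3.4 and 3.5 show that arcs are not zero divisors in $\mathscr S$ or in $\mathscr S/\mathscr S\mathfrak a$ when $\Sigma$ is closed. The bordered case follows by passing to $\Sigma^+$.

By (U2), the monomials in any arc system form an Ore set, and $\mathscr S[\triangle^{-1}]$ is spanned by Laurent monomials. These are independent by Proposition 3.3. The last two claims hold modulo $\mathfrak a$, hence in general by (I). ∎

Thus all the $\widehat{\mathcal A}_\triangle$ lie in one skew field $\mathcal F=\operatorname{Frac}\mathscr S$.

## 4. A Laurent criterion

Let $K$ be admissible. Let $E\supset\mathscr S_K$ be a graded left $\mathscr S$-module on which every arc acts injectively. For an arc system $C$, call $f\in E$ *$C$-Laurent* if $af\in\mathscr S_K$ for some monomial $a$ in $C$. Such elements form a submodule, by the Ore condition. In this section we identify a triangulation with its system of interior edges.

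**Theorem 4.1.** *Let $f\in E$ be homogeneous of degree $n\ge0$. If $f$ is $\triangle$-Laurent for every triangulation $\triangle$, then $f\in\mathscr S_K$. When $K=\mathcal R$, it suffices to assume this for the regular triangulations and their single flips.*

### 4.1. Surfaces cut along arcs

**Lemma 4.2.** *Suppose that $C$ cuts $\Sigma$ into triangles and quadrilaterals. If $f$ is $\triangle$-Laurent for all $\triangle\supset C$, then it is $C$-Laurent.*

*Proof.* Let $x_i^{\pm}$ be the two diagonals of the $i$-th quadrilateral, where $1\le i\le r$. Let $\mathbb T$ be the torus on $C$, the boundary arcs and the $z_m$. By (U2) and (2.2), the algebra $B=\mathscr S[C^{-1}]$ is $\mathbb Z^r$-graded, with
$$B_t=\prod_i\big(x_i^{\operatorname{sgn}t_i}\big)^{|t_i|}\,\mathbb T.$$
Regard $f$ as an element of $\widehat{\mathcal A}_\triangle\otimes K$ for one $\triangle\supset C$. This module inherits the grading, so write $f=\sum f_t$.

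Given $t$, choose the triangulation containing $C$ whose diagonals match the signs of $t$. There is a monomial $a$ in it with $af\in B\otimes K$. Then $af_t$ lies in $B_{t+\deg a}\otimes K=aB_t\otimes K$. Cancelling $a$ gives $f_t\in B\otimes K$. ∎

**Lemma 4.3.** *The same conclusion holds if every component of the surface cut along $C$ is unpunctured and has at least two special points.*

*Proof.* We use descending induction on $|C|$. By Lemma 4.2, we may assume that some component is neither a triangle nor a quadrilateral. Join two of its boundary arcs $b_1\ne b_2$ by a simple path, and thicken the path to a quadrilateral with sides $b_1,\beta,b_2,\delta$ and diagonals $\alpha,\alpha'$.

If the component is not a disk, choose the path to be non-separating. If it is a polygon with at least five vertices, take $b_1=(1,2)$, $b_2=(3,4)$ and $\beta=(1,4)$. In both cases $\alpha$ and $\beta$ are interior arcs, and the induction hypothesis applies to $C\cup\{\alpha\}$ and $C\cup\{\beta\}$.

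So $f$ is killed by powers of $\alpha$ and of $\beta$ modulo the $C$-Laurent elements. If its class is non-zero, then some non-zero class $\alpha^i\beta^jf$ is killed by both $\alpha$ and $\beta$. But $\alpha'\alpha=u\,b_1b_2+u'\delta\beta$ for units $u,u'\in\mathcal R$. Hence $b_1b_2$ kills that class, which is impossible. ∎

### 4.2. Cancelling an arc

Let $\Sigma$ be closed, with a pants decomposition. Let $\alpha$ be an arc inside a pair of pants $P_0$, and let $\beta$ be an arc disjoint from $\alpha$. Take a homogeneous $x\in\mathscr S_K\setminus\alpha\mathscr S_K$ with $n(x)\ge n(\alpha)$. Modify $x$ by $\alpha\mathscr S_K$ so that its leading degree $d$ is least, and put $d'=d-d(\alpha)$.

**Lemma 4.4.** *The factor $c_{P_0}(d(\alpha),d')$ is not a monomial. Moreover, $\beta^tx\notin\alpha\mathscr S_K$ for all $t\ge0$, provided that:*

- *(a) on $P_0$, the vectors $d$, $d'$ and $d(\beta)$ lie in a common one of the four cones;*
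- *(b) for $P\ne P_0$ and $t\ge 0$, every binomial in $c_P(d(\beta),d+t\,d(\beta))$ involves the variable of a cuff not on $P_0$. If $K=\mathcal R$, a puncture not on $P_0$ is also allowed.*

*Proof.* The arc $\alpha$ acts injectively on $\operatorname{gr}\mathscr S_K$. So the leading terms of $\alpha\mathscr S_K$ in degree $d$ form $e_dc(\Lambda_d\otimes K)$, where $c\doteq c_{P_0}(d(\alpha),d')$. Let $e_d\lambda$ be the leading term of $x$. Since $d$ is least and $\Lambda$ is free over $\Lambda_d$, the element $\lambda$ is non-zero in $Q=(\Lambda\otimes K)/(c)$. This proves the first claim.

By (a), multiplying $e_d$ or $e_{d'}$ by $\beta$ produces no binomial from $P_0$. The relation $\alpha\beta e_{d'}\doteq\beta\alpha e_{d'}$, read in $\mathscr S_{P_0}$, then shows that the ideal attached to $d+d(\beta)$ is again $(c)$.

The leading coefficient of $\beta x$ is $\lambda$ times a monomial and binomials from other pants. By (b), these binomials are not zero divisors in $Q$, which is a Laurent ring in the indicated variables. So $\beta x\notin\alpha\mathscr S_K$, and we iterate. ∎

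Condition (b) holds for every $P$ that has a cuff $j$ not on $P_0$. This is clear if $j$ occurs once on $P$. If it occurs twice, then $\delta$ vanishes at those two sides, and the remaining type of binomial involves $z_j^2$.

**Lemma 4.5.** *Let $\Sigma$ be different from the thrice-punctured sphere. Let $\triangle$ be regular, let $C\subset\triangle$, and let $\alpha\ne\beta$ be interior edges of $\triangle$ with $\alpha$ a bridge. If $\Sigma$ is the four-punctured sphere and $K\neq\mathcal R$, assume also that all edges are bridges, that $\alpha\cup\beta$ misses exactly one puncture $i$, and that $2n_i\le\sum_m n_m$.*

*If $f$ has degree $n\ge0$ and is both $(C\cup\{\alpha\})$-Laurent and $(C\cup\{\beta\})$-Laurent, then it is $C$-Laurent.*

*Proof.* After multiplying $f$ by a monomial in $C$, we have $\alpha^sf,\beta^tf\in\mathscr S_K$. If $s>0$, then $x=\alpha^sf$ satisfies $n(x)\ge n(\alpha)$ and $\beta^tx\in\alpha\mathscr S_K$. It suffices to deduce that $x\in\alpha\mathscr S_K$, since this lowers $s$.

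Let $\Sigma$ be closed, and suppose that $x\notin\alpha\mathscr S_K$. Take $P_0$ to be a neighbourhood of $\alpha$, with cuff $j$. The first claim of Lemma 4.4 puts $d$ and $d'$ in the cone $D_j$. Also $d(\beta)\in D_j$, because $\beta$ is neither $\alpha$ nor a noose. So (a) holds.

Every other pair of pants has a cuff different from $j$, unless $\Sigma$ is the four-punctured sphere. In that case (b) still holds for $K=\mathcal R$. For other $K$, label the punctures so that $\alpha=(12)$ and $\beta=(13)$. Multiplication by bridges preserves the assumed inequality, so
$$d_4\le d_1+d_2+d_3\le d_j+d_3.$$
Then $\beta$ produces no binomial on the other pair of pants, and (b) holds again. Lemma 4.4 now gives a contradiction.

If $\Sigma$ has boundary, multiply $x$ by boundary arcs and apply the closed case to $\Sigma^+$, adjoining the new $z$-variables to $K$. We get $x=\alpha x'$ on $\Sigma^+$. After multiplying by further boundary arcs, $x'$ is a combination of multicurves disjoint from $\partial\Sigma$. Multiplication by $\alpha$ changes neither their parts outside $\Sigma$ nor the exponents of the new variables. So all terms of $x'$ that do not come from $\Sigma$ can be discarded. ∎

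### 4.3. Proof of Theorem 4.1

*The thrice-punctured sphere.* The multicurve $e_n$ is a monomial in the regular triangulation or in one of its flips. The degree $n$ part of that chart is $e_nK$, which proves the claim.

*The four-punctured sphere, with $K\neq\mathcal R$.* Use the tetrahedral triangulation. Label the punctures so that $2n_i\le\sum_mn_m$ for $i=1,2,3$. By Lemma 4.3, $f$ is Laurent for $\{14,23\}$, $\{14,34,23\}$ and $\{14,34,24\}$. Lemma 4.5 then gives this for $\{14,34\}$, and next for $\{14\}$. By symmetry it holds for $\{24\}$, and a last application gives $f\in\mathscr S_K$.

*The other cases with at least two marked points.* Let $D$ be a maximal system of bridges. Every triangulation containing $D$ is regular, since flipping a noose would give a further bridge.

Each component of the surface cut along $D$ has two marked points that are distinct in $\Sigma$, but none of its interior arcs is a bridge of $\Sigma$. The interior arcs of a component connect all its marked points unless it is a triangle or a quadrilateral. Hence $D$ cuts $\Sigma$ into triangles and quadrilaterals.

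Fix $\triangle\supset D$. We show by descending induction that $f$ is $C$-Laurent for every $C\subset\triangle$. If $C\supset D$ or $|\triangle\setminus C|\le1$, apply Lemma 4.2. Otherwise $\triangle\setminus C$ contains a bridge and another edge, and Lemma 4.5 applies.

*Once-punctured closed surfaces.* All triangulations are regular. By Lemma 4.3, $f$ is $\{\beta\}$-Laurent for every non-separating arc $\beta$. Fix a non-separating arc $\alpha$, and take the least $s\ge0$ with $x=\alpha^sf\in\mathscr S_K$. Suppose that $s>0$. Then $x\notin\alpha\mathscr S_K$, while for every non-separating $\beta$ disjoint from $\alpha$, some $\beta^tx$ lies in $\alpha\mathscr S_K$.

Let $P_0$ be a neighbourhood of $\alpha$, with sides $(m,j',j'')$. Lemma 4.4 gives $d_m\le d_{j'}+d_{j''}$. On the torus we have $j'=j''$, so $d,d'\in D_0$, and any other arc $\beta$ disjoint from $\alpha$ has $d(\beta)=(2,1,1)\in D_0$.

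In higher genus, assume by symmetry that $d_{j'}\ge d_{j''}$. Then $d$ and $d'$ both lie in $D_0$ or both lie in $D_{j'}$. Choose a non-separating $\beta$ disjoint from $\alpha$ with both ends on the side of $j'$. On $P_0$ it has $d(\beta)=(2,2,0)\in D_0\cap D_{j'}$.

In either case (a) holds, and every other pair of pants has a cuff not on $P_0$. This contradicts Lemma 4.4, so $s=0$. ∎

## 5. Quantum upper cluster algebras and bimodules

### 5.1. The Weyl group action

Let $r$ be an arc in $\widehat\Sigma$ from $m$ to another special point $o$. Let $\ell_r$ be the arc based at $o$ that encloses $r\cup c_m$. It commutes with $r$ by (U1).

**Proposition 5.1.** *The group $W=\langle w_m\rangle=(\mathbb Z/2)^{\mathbb M_\circ}$ acts canonically on the $\mathbb Z_q$-algebra $\mathcal F$, with the following properties.*

- *(a) $w_m$ inverts $z_m$. It fixes the other $z$-variables and all diagrams with no end at $m$.*
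- *(b) $w_m(r)=\ell_rr^{-1}$ for every $r$ as above.*
- *(c) $w(\mathscr S)\subset\widehat{\mathcal A}_\triangle$ for all $w$ and $\triangle$.*

The degree $n_m$ is detected by conjugation by $z_m$, so $w_m$ reverses its sign. The tori $w(\widehat{\mathcal A}_\triangle)$ are indexed by the tagged triangulations.

**Definition 5.2.** We set $\widehat{\mathcal O}_q(\mathcal A_\Sigma)=\bigcap_{w,\triangle}w(\widehat{\mathcal A}_\triangle)$, abbreviated to $\widehat{\mathcal O}_q$.

**Theorem 5.3.** *For $n\ge0$ and $w\in W$, the degree $w(n)$ part of $\widehat{\mathcal O}_q$ is $w(\mathscr S_n)$. In particular, $\widehat{\mathcal O}_q=\sum_ww(\mathscr S)$.*

*Proof.* The algebra $\widehat{\mathcal O}_q$ is graded and $W$-stable, and it contains $\mathscr S$ by (c). In degrees $n\ge0$ it lies in $\mathscr S$, by Theorem 4.1. ∎

This deduction uses Proposition 5.1 only for the surface in question.

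*Proof of Proposition 5.1.* In Steps 1–3, assume that $\Sigma$ has a special point or at least three punctures.

*Step 1: construction.* Complete $r,\ell_r$ to a triangulation $\triangle$ with disjoint lifts. Every edge other than $r$ has twice the commutation exponent with $\ell_r$ that it has with $r$. Hence
$$r\mapsto\ell_rr^{-1},\qquad z_m\mapsto z_m^{-1},$$
with the other generators fixed, defines an involution $w^r$ of $\widehat{\mathcal A}_\triangle$.

By (U2), a diagram with no end at $m$ lies in the subalgebra generated by $\gamma_m$, the other generators and their inverses. So $w^r$ satisfies (a). An automorphism satisfying (a) is determined by its value on $r$.

*Step 2: independence of $r$.* Formula (b) is unchanged when $r$ is rotated at either end. Let $r_1,r_2$ be disjoint and non-isotopic in $\Sigma$, with $r_2$ clockwise from $r_1$ at $m$. Let $b$ complete $r_1,r_2$ to a triangle, and let $b'$ do the same for $r_2,\rho_mr_1$. Then (2.2) gives
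$$r_2=[\ell_{r_1}^{-1}r_1b']+[\ell_{r_1}^{-1}r_1z_mb],\qquad \ell_{r_2}=[r_1^{-1}r_2b']+[r_1^{-1}r_2z_m^{-1}b].$$
Since $r_2$ commutes with $\ell_{r_2}$, it commutes with both terms of the second formula. Therefore
$$w^{r_1}(r_2)=[r_1^{-1}b']+[r_1^{-1}z_m^{-1}b]=\ell_{r_2}r_2^{-1},$$
and so $w^{r_1}=w^{r_2}$.

If $r$ and $r'$ cross, follow $r$ from $m$ to the first crossing and continue along $r'$ away from $m$. The new arc is disjoint from $r'$ and has fewer crossings with $r$. By induction, $w_m=w^r$ is independent of $r$.

Using disjoint arcs from $m$ and $m'$ to a third marked point, we see on generators that $w_m$ and $w_{m'}$ commute.

*Step 3: Laurentness.* Let $x$ be a diagram with $k=n_m(x)>0$. In $\ell_rx$, resolve one crossing of $\ell_r$ with an end of $x$ near $m$. In each resolution, half of $\ell_r$ becomes a lift of $r$ lying above everything else. Thus $\ell_rx\in r\mathscr S$, that is, $w_m(r)x\in\mathscr S$.

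Repeating this, $w_m(r)^kx$ is an element of $\mathscr S$ with $n_m=0$. Applying $w_m$ gives
$$r^kw_m(x)\in\mathscr S.\tag{5.1}$$
Every triangulation $\triangle$ contains such an edge $r$, so $w_m(\mathscr S)\subset\widehat{\mathcal A}_\triangle$.

Given two punctures $m,m'$, one of them, say $m'$, is joined by an edge $r'$ of $\triangle$ to a third marked point. By (5.1),
$$r'^{\,k}w_mw_{m'}(x)=w_m\big(r'^{\,k}w_{m'}(x)\big)\in w_m(\mathscr S)$$
for $k=n_{m'}(x)$. Since an arc meets at most two punctures, (c) holds on generators of $\mathscr S$.

*Step 4: closed surfaces with one or two punctures.* Add a set $O$ of punctures to get a surface $\Sigma'$ with three. Let $\mathscr B\subset\mathscr S_{\Sigma'}$ be the $\mathcal R$-span of the diagrams with no ends on $O$; here $\mathcal R$ and $W$ still refer to $\Sigma$. Filling in $O$ gives a surjective homomorphism $\pi:\mathscr B\to\mathscr S_\Sigma$.

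By Theorem 5.3 for $\Sigma'$, the space $\mathscr T=\sum_{w\in W}w(\mathscr B)$ is an algebra. Indeed, it is the part of $\widehat{\mathcal O}_q(\mathcal A_{\Sigma'})$ that has degree zero on $O$ and is fixed by $w_o$ for all $o\in O$.

For $x\in\mathscr T$, choose homogeneous $a,b\in\mathscr B$ of large degree with non-zero images under $\pi$. Then $ax,xb\in\mathscr B$, and $\pi(ax)\pi(b)=\pi(a)\pi(xb)$. So
$$\phi(x)=\pi(a)^{-1}\pi(ax)=\pi(xb)\pi(b)^{-1}$$
is independent of $a$ and $b$, and it defines a homomorphism $\phi:\mathscr T\to\mathcal F$ extending $\pi$. Taking $\pi(a)$ to be a monomial in $\triangle$ shows that $\phi(\mathscr T)\subset\widehat{\mathcal A}_\triangle$.

We claim that $\phi$ is non-zero in every degree with even sum. Let $\alpha$ be a non-separating arc with both ends at $m$, and let $\gamma',\gamma''$ bound a neighbourhood of it. Take an arc $r$ from $m$ to $O$ that is disjoint from $\alpha$, and work modulo $(q^{1/2}-1,z_m-1)$.

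Of the four resolutions of $\ell_r\alpha$, one vanishes. One is $r^2\gamma''$, where $\gamma''$ lies on the side away from $r$. The other two add up to $r^2\gamma'$. So $\ell_r\alpha\equiv r^2(\gamma'+\gamma'')$. Applying $w_m$ in the chart of Step 1 and multiplying the two identities gives
$$\alpha\,w_m(\alpha)\equiv(\gamma'+\gamma'')^2.\tag{5.2}$$
By Proposition 3.6 this congruence holds in $\mathscr B$, so $\phi(w_m\alpha)\ne0$. The degrees in which $\phi$ is non-zero form a monoid. It contains the non-negative degrees with even sum and the degrees of the elements $w_m\alpha$, which proves the claim.

In degree zero, $W$ only inverts $z$-variables, so it preserves $\ker\phi$ there. Let $x\in\ker\phi$ be homogeneous, and let $w\in W$. Choose $y$ of degree $-n(x)$ with $\phi(wy)\ne0$. Then $\phi(wx)\phi(wy)=\phi(w(xy))=0$, and hence $\phi(wx)=0$.

So $W$ acts on $\phi(\mathscr T)$, and on its skew field of fractions $\mathcal F$. Properties (a)–(c) follow from the construction. Any two choices of $O$ are isotopic, so the action is canonical. ∎

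### 5.2. The bimodule and its classical limit

Modulo $\mathfrak a$, the torus $\widehat{\mathcal A}_\triangle$ is the Laurent ring in the $\lambda$-lengths. It contains the horocycle length
$$h_m=\sum\frac{A_\gamma}{A_\alpha A_\beta},$$
where the sum runs over the corners at $m$, with sides $\alpha,\beta$ and opposite side $\gamma$. This function is independent of $\triangle$ [Pen87], so $h_m=\ell_r/r^2$. For $\alpha,\gamma',\gamma''$ as in (5.2), the puncture-skein relation of [RY14] gives $h_m\alpha=\gamma'+\gamma''$.

**Lemma 5.4.** *For homogeneous $x\in\widehat{\mathcal O}_q$ with $n_m(x)\ge0$, we have $w_m(x)\equiv h_m^{n_m(x)}x$ in $\widehat{\mathcal A}_\triangle$ modulo $\mathfrak a$.*

*Proof.* This holds for $a=r$ by Proposition 5.1(b). On a once-punctured closed surface, where all degrees are even, it holds for $a=\alpha$ by (5.2). For general $x$, choose $k$ so that $w_m(a)^kx$ has $n_m=0$. This element is fixed by $w_m$ modulo $\mathfrak a$, and the formula follows. ∎

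So $w_m$ deforms the classical notching operation of [FT18]. Extend the rotations to all degrees by $\rho_m(x)=[z_mx]$.

**Definition 5.5.** Let $\mathcal O_q(\mathcal A_\Sigma)$ and $\mathcal A^q_\triangle$ be the quotients of $\widehat{\mathcal O}_q$ and $\widehat{\mathcal A}_\triangle$ by the images of all $\rho_m-1$.

Rotations commute with multiplication by elements of degree zero, so these quotients are $\mathscr S_0$-bimodules. Their degree zero parts are algebras. The chart $\mathcal A^q_\triangle$ has a $\mathbb Z_q$-basis $\mathbf A(\mu)$, with $\mu\in\mathbb Z^{e(\triangle)}$. In degree $n$, the quotient is the base change to the admissible ring $K_n=\mathcal R/(z_m-q^{-n_m})_m$.

Call $f\in\widehat{\mathcal A}_\triangle\otimes K$ *universally Laurent* if, for all $w$ and $\triangle'$, there is a monomial $a$ in $w(\triangle')$ such that $af$ is a $K$-linear combination of monomials in $w(\triangle')$.

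**Proposition 5.6.** *For admissible $K$, the map $\widehat{\mathcal O}_q\otimes K\to\widehat{\mathcal A}_\triangle\otimes K$ is injective, and its image is the set of universally Laurent elements. In particular, this describes $\mathcal O_q(\mathcal A_\Sigma)$ inside $\mathcal A^q_\triangle$, and*
$$\mathcal O_q(\mathcal A_\Sigma)/(q^{1/2}-1)=\mathcal O(\mathcal A_\Sigma).$$

*Proof.* Modulo $\mathfrak a$, the map on $w(\mathscr S_n)$ is the injective map on $\mathscr S_n$ followed by multiplication by a product of horocycle lengths. Injectivity follows from (I). The image is universally Laurent by Definition 5.2.

Conversely, the homogeneous components of a universally Laurent element are universally Laurent. Let $f$ be one of degree $w(n)$, with $n\ge0$. Regard $E=\widehat{\mathcal A}_\triangle\otimes K$ as an $\mathscr S$-module through $w$. It contains $w(\mathscr S)\otimes K$, which is $\mathscr S_{K'}$ for the admissible twist $K'$ of $K$ by $w$. Arcs act injectively on $E$, by Lemma 5.4 and (I). Theorem 4.1 gives $f\in w(\mathscr S)\otimes K$.

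The last assertions are the cases $K=K_n$ and $K=\mathcal R/\mathfrak a$. ∎

## 6. Quantum duality maps

### 6.1. Skein lifting

**Definition 6.1.** For $(\Gamma,\sigma)\in\mathcal X_\Sigma(\mathbb Z^{\mathsf T})$, lift $\Gamma$ to $\widehat\Sigma$ and put
$$S_{\mathcal X}(\Gamma,\sigma)=\Big(\prod_{m\in\sigma}w_m\Big)\langle\Gamma\rangle\in\widehat{\mathcal O}_q.$$
Let $\mathbb I_{\mathcal X}(\Gamma,\sigma)$ be its class in $\mathcal O_q(\mathcal A_\Sigma)$.

Two lifts differ by rotations, so $\mathbb I_{\mathcal X}$ involves no choice. By Proposition 3.3 and Theorem 5.3, its values form a $\mathbb Z_q$-basis. By Lemma 5.4, they specialize to the classical tagged bracelets.

### 6.2. The ensemble map

Let $\triangle$ be regular. For each puncture $m$ in turn, choose an end of an edge at $m$. Slit that edge and insert a *thin triangle*, with base $c_m$ at the chosen end. This gives a triangulation $\widehat\triangle$ of $\widehat\Sigma$.

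The two long sides of the thin triangle differ by $\rho_m^{\pm1}$. Hence $\widehat{\mathcal A}_\triangle$ is the subtorus of $\mathcal A^q_{\widehat\triangle}$ on the edges other than the $c_m$. For a diagram $x$, the element $\mathrm{Cut}_{\widehat\triangle}(x)$ is polynomial in the $c_m$ by (U2). Its constant term is the image of $x$ in $\widehat{\mathcal A}_\triangle$.

For balanced $\lambda$, let $\widehat\lambda$ take the value $\lambda_\alpha$ on every copy of $\alpha$, and $0$ on every $c_m$. The map $\lambda\mapsto\widehat\lambda$ preserves balancedness and the form $\varepsilon$. The two long sides contribute opposite amounts to the $c_m$-coordinate of $p^*_{\widehat\triangle}\widehat\lambda$, so this coordinate is zero. By (U3), we obtain an algebra embedding
$$\widehat p^{\,*}_\triangle:\mathcal Z_\triangle\to\widehat{\mathcal A}_\triangle,\qquad\mathbf Z(\lambda)\mapsto\mathbf A\big(-p^*_{\widehat\triangle}\widehat\lambda/2\big).$$
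Modulo rotations, the copies of each edge are identified, and this becomes the usual monomial formula for the ensemble map of $\Sigma$.

**Proposition 6.2.** *For every integral $\mathcal A$-lamination $L=L_0+\sum k_m\gamma_m$, we have*
$$\widehat p^{\,*}_\triangle\,\mathbb I_{\mathcal A}(L)=\prod_mz_m^{-k_m}\cdot\langle\Gamma_L\rangle.\tag{6.1}$$
*These elements form a $\mathbb Z_q$-basis of $\mathscr S_0$. The induced map $\widehat p^{\,*}_\Sigma$ of skew fields is independent of $\triangle$ and of the slits.*

*Proof.* Apply Theorem 2.1 on $\widehat\Sigma$ to $L_0$, and take the constant term in the $c_m$. The right side gives $\langle\Gamma_L\rangle$.

On the left, arrange the strands in each thin triangle to be horizontal and at distinct heights. Only one mixed pair of states has a non-zero contribution, and each occurrence of it changes the exponent of $c_m$ by the same amount $\pm1$. So the constant term is the sum over the states that agree across every thin triangle. This sum is $\widehat p^{\,*}_\triangle\mathrm{Tr}_\triangle S_{\mathcal A}(L_0)$.

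The same argument for $\gamma_m$ gives
$$\widehat p^{\,*}_\triangle\big(\mathbf Z(\lambda_m)+\mathbf Z(-\lambda_m)\big)=z_m+z_m^{-1}.$$
Comparing commutation relations by (2.1), we find $\widehat p^{\,*}_\triangle\mathbf Z(\lambda_m)=z_m^{-1}$. This proves (6.1), and the basis claim follows from Proposition 3.3.

Since $\mathbf Z(\lambda_m)$ is central, the image of $\widehat p^{\,*}_\triangle$ has degree zero. Let $w_0=\prod_mw_m$. Every Laurent monomial of degree zero has the form
$$a^{-1}b=\big(w_0(a)a\big)^{-1}\big(w_0(a)b\big)\tag{6.2}$$
for monomials $a,b\in\mathscr S$ of equal degree. Both factors on the right come from $\mathscr S_0$, by Theorem 5.3. Hence the $\mathbb I_{\mathcal A}(L)$ generate $\operatorname{Frac}\mathcal Z_\triangle$. They are preserved by coordinate changes, and the right side of (6.1) involves no choices. ∎

**Theorem 6.3.** *The elements $\mathbb I_{\mathcal A}(L)$, for $L\in\mathcal A_\Sigma(\mathbb Z^{\mathsf T})$, form a basis of $\mathcal O_v(\mathcal X_\Sigma)$, and $\widehat p^{\,*}_\Sigma$ embeds this algebra in $\mathscr S_0\subset\widehat{\mathcal O}_q$. The induced map $p^*_\Sigma$ to $\mathcal O_q(\mathcal A_\Sigma)$ satisfies*
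$$p^*_\Sigma\circ\mathbb I_{\mathcal A}=\mathbb I_{\mathcal X}\circ\check p^{\mathsf T}_\Sigma.$$

*Proof.* Let $\triangle'$ be the flip of a regular triangulation $\triangle$ at $\kappa$, and put $y_\kappa=\widehat p^{\,*}_\Sigma X_\kappa$. Every puncture meets an edge other than $\kappa$, so we may choose the slits away from $\kappa$. Then (U3) shows that $y_\kappa$ satisfies (2.1), and that
$$\widehat{\mathcal A}_{\triangle'}=\mathrm{Ad}_{\Psi_v(y_\kappa)}\widehat{\mathcal A}_\triangle.$$
So the image of $\mathcal O_v(\mathcal X_\Sigma)$ lies in all such tori $\widehat{\mathcal A}_\triangle$ and $\widehat{\mathcal A}_{\triangle'}$. By Theorem 4.1 it lies in $\mathscr S_0$. By Proposition 6.2, every element of $\mathcal O_v(\mathcal X_\Sigma)$ is then a unique combination of the $\mathbb I_{\mathcal A}(L)$. The parity of the exponents shows that only congruent $L$ occur.

Conversely, the edges of $\triangle$ and the $z_m$, with exchange monomials $y_\kappa$, form a quantum seed in which the $z_m$ and the boundary arcs are frozen. By [BZ05, Theorem 5.1], its quantum upper cluster algebra $\mathscr U$ is the intersection of $\widehat{\mathcal A}_\triangle$ with the adjacent tori. Thus $\widehat{\mathcal O}_q\subset\mathscr U$.

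Exchange monomials mutate by the quantum Poisson rule [Tra11]. So $\widehat p^{\,*}_\Sigma$ maps each Poisson torus monomially into the corresponding torus of $\mathscr U$. A fraction of elements of a subtorus that lies in the ambient torus lies in the subtorus. Hence $\mathbb I_{\mathcal A}(L)\in\mathcal O_v(\mathcal X_\Sigma)$ for congruent $L$.

Finally, $z_m$ acts as $\rho_m$ in degree zero, so (6.1) gives the compatibility. ∎

Together with the unpunctured case [IK], this proves Theorem 1. For interior $\kappa$, the actions on a chart are
$$X_\kappa\cdot\mathbf A(\mu)=q^{2\mu_\kappa}\mathbf A(\mu+p_\triangle^*\mathsf e_\kappa),\qquad \mathbf A(\mu)\cdot X_\kappa=q^{-2\mu_\kappa}\mathbf A(\mu+p_\triangle^*\mathsf e_\kappa).$$
These are the same formulas as in the unpunctured case, and they need no compatibility matrix.

### 6.3. Positivity and the cluster structure

**Corollary 6.4.** *Both products of $\mathbb I_{\mathcal A}(L)$ and $\mathbb I_{\mathcal X}(\Gamma,\sigma)$ expand in the basis $\mathbb I_{\mathcal X}$ with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}]$.*

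*Proof.* The group $W$ fixes $\langle\Gamma_L\rangle$ and permutes the basis, so we may assume that $\sigma=\emptyset$. The quantum bracelets of the unpunctured surface $\widehat\Sigma$ have structure constants in $\mathbb Z_{\ge0}[q^{\pm1/2}]$ by [MQ]. In $\mathscr S$, the bracelets containing some $c_m$ vanish, and $T_k(\gamma_m)=z_m^k+z_m^{-k}$. Each $z_m$ acts on each graded piece of $\mathcal O_q(\mathcal A_\Sigma)$ by a power of $q$. ∎

**Proposition 6.5.** *If $\Sigma$ has at least two marked points and is not the thrice-punctured sphere, then $\widehat{\mathcal O}_q$ equals the quantum upper cluster algebra $\mathscr U$.*

*Proof.* Flips between regular triangulations are mutations up to rescaling by frozen monomials, so $\mathscr U$ is independent of $\triangle$. By Theorem 4.1 it agrees with $\mathscr S$ in degrees $n\ge0$. It remains to show that $\mathscr U$ is stable under $w_m$.

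Take a regular triangulation in which $m$ has valence two. One exists: start with a noose around $m$, flip all other nooses, and then flip that one. Let $r,r'$ be the edges at $m$, and mutate at $r'$. Up to $z$-monomials, the new cluster consists of $r$, $w_m(r)$ and the edges away from $m$.

The map $w_m$ is a monomial automorphism of this torus. Since $y_ry_{r'}=z_m^2$, it permutes the new exchange monomials up to $z$-monomials. These factors are central by (2.1), and a central $z$-monomial is trivial, as one sees from the three sides of each triangle. So $w_m$ permutes the adjacent tori and preserves $\mathscr U$. ∎

## 7. Proof of the non-existence theorem

Put $R=\mathcal O(\mathcal A_\Sigma)\otimes\mathbb C$, and suppose that a bracket $\{\ ,\ \}$ on $R$ makes $p_\Sigma^*$ Poisson. Fix a regular triangulation $\triangle$ and a puncture $m$, and write $h=h_m$.

Let $T=\mathbb C[A_\alpha^{\pm1}]$, graded by $n$. Let $T'=w_m(T)\subset T[h^{-1}]$ be the notched chart, spanned by the elements $h^{n_m(x)}x$ for monomials $x\in T$. The degree zero parts of these two rings coincide: $T'_0=T_0$. Both rings are localizations of $R$, so both are closed under the bracket.

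The quantum torus $(\mathcal A^q_\triangle)_0$ induces a log-canonical bracket on $T_0$, for which $p^*_\triangle$ is Poisson. We claim that it agrees with the given bracket. By (6.2) and Lemma 5.4, the field $\operatorname{Frac}T_0$ is generated by the bracelets $\langle\Gamma_L\rangle$. Their squares lie in the image of $p^*_\Sigma$, by the parity argument of Theorem 6.3. So $\operatorname{Frac}T_0$ is algebraic over a subfield on which the two brackets agree. Derivations extend uniquely over algebraic extensions in characteristic zero, which proves the claim.

Choose an edge $\kappa$ at $m$. There is an edge $\beta$ with $\varepsilon_{\beta\kappa}\ne0$, since otherwise the two triangles at $\kappa$ would form a thrice-punctured sphere. Put $y=p^*_\triangle X_\beta$. Let $D$ be the degree-preserving component of the derivation $y^{-1}\{y,\cdot\}$ of $T[h^{-1}]$. It preserves $T$ and $T'$. It acts diagonally on the monomials of $T_0$, with a non-zero eigenvalue on $p^*_\triangle X_\kappa$.

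The element $A_\kappa$ is a unit of $T$, and $h^{n_m(\kappa)}A_\kappa$ is a unit of $T'$. Their logarithmic derivatives therefore lie in $T_0$, and so does $D(h)/h$.

The two corners at an end of $\kappa$ at $m$ contribute monomials to $h$ whose ratio is $p^*_\triangle X_\kappa$. Dividing $h$ by one of them gives
$$\eta=1+p^*_\triangle X_\kappa+\cdots\in T_0,$$
with non-negative coefficients, and $D\eta=g\eta$ for some $g\in T_0$.

Now $D\eta$ is non-zero, and its Newton polytope lies in that of $\eta$. So $g$ is a non-zero constant. But $D\eta$ has no constant term, while $\eta$ has one. This is a contradiction.

A flat algebra deformation receiving a quantum ensemble map would induce such a bracket through its commutator. This completes the proof of Theorem 3. ∎

**Remark 7.1.** For the thrice-punctured sphere we have $\varepsilon=0$, and the zero bracket works. For every other closed punctured surface, Theorem 3 shows that the Roger–Yang Poisson bracket does not preserve $\mathcal O(\mathcal A_\Sigma)$, because on loops it comes from the same Kauffman relation. So the subalgebra of the Roger–Yang algebra generated by loops and tagged arcs, considered in [Li], is not a flat deformation of that ring.
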